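\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the power-saving van der Corput property for cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Fan, Lott, Magyar, Matolcsi, and Ruzsa that the cubes have the van der Corput property with a power saving. The proof also improves the exponent, and gives $|A|\ll_\eps N^{53/54+\eps}$ when no two elements of $A\subseteq\{1,\ldots,N\}$ differ by a positive cube.
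\end{abstract}

\section{Introduction}

By a theorem of Furstenberg~\cite{Fur} and S\'ark\"ozy~\cite{Sar}, a subset of $[N]=\{1,\ldots,N\}$ in which no two elements differ by a positive square has size $o(N)$. Green and Sawhney~\cite{GS} obtained the bound $N\exp(-c\sqrt{\log N})$, which Fan and Lott~\cite{FL} sharpened to $N\exp(-c\sqrt{\log N\log\log N})$. Two preprints of OpenAI~\cite{OAIsq,OAIpoly} claim power savings for squares and for all intersective polynomials.

One route to such bounds goes back to Kamae and Mend\`es France~\cite{KMF} and Ruzsa~\cite{Ruzsa}. A \emph{witness} for a set of positive integers is a nonnegative cosine polynomial $P$ with $P(0)=1$ whose positive frequencies all belong to the set. The set has the \emph{van der Corput property} if it has witnesses with arbitrarily small constant term $a_0$. Given a witness of degree at most $N$, every $A\subseteq[N]$ with no difference in the set satisfies $|A|\le2Na_0$.

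Green~\cite{Green} achieved $a_0\ll N^{-c}$ for the shifted primes, while Fan and Lott~\cite{FL} showed that this is impossible for the squares. For the cubes, Nin\v{c}evi\'c and Slijep\v{c}evi\'c~\cite{NS} obtained $a_0\ll(\log N)^{-1/3}$, and Matolcsi and Ruzsa~\cite{MR} found a power saving for the analogous problem in $\Z/q\Z$. Recently Fan, Lott, Magyar, Matolcsi, and Ruzsa~\cite[Theorem~1.1]{FLMMR} proved the following theorem with the smaller exponent $1/20$ in place of $1/18$. The purpose of this note is to give a simpler proof.

\begin{theorem}\label{thm:main}
For every $X\ge1$ and $\eps>0$ there are real numbers $a_n$, $0\le n\le X$, such that
\[
P_X(\theta)=a_0+\sum_{1\le n\le X}a_n\cos(2\pi n^3\theta)
\]
satisfies
\[
P_X(\theta)\ge0\quad(\theta\in\R),\qquad P_X(0)=1,\qquad 0\le a_0\ll_\eps X^{-1/18+\eps}.
\]
\end{theorem}

The exponent $59/60$ of \cite[Corollary~1.2]{FLMMR} improves accordingly.

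\begin{corollary}\label{cor:main}
If no two elements of $A\subseteq[N]$ differ by a positive cube, then $|A|\ll_\eps N^{53/54+\eps}$ for every $\eps>0$.
\end{corollary}

In \cite{FLMMR}, a compatible family of probability densities is chosen for each prime and expanded in Ramanujan sums. The resulting coefficients are truncated by size and controlled by Rankin's trick, and the sum over $n$ is given a smooth weight. All of these steps are omitted here. We use the coefficients $d^{-1/3}$, truncated at $d\le X^{1/6}$, and unweighted Weyl sums. Section~\ref{sec:sketch} explains why so crude a choice is affordable. As in \cite{FLMMR}, the only results quoted are Weyl's inequality, Dirichlet's approximation theorem, the modulus of a Gauss sum, and the divisor bound $\tau(n)\ll_\eps n^\eps$.

Several ideas are borrowed. From \cite{FLMMR} we keep the central one: since complete cubic sums are real, the arithmetic factor can be made a truncation of a product of nonnegative local factors. Lemma~\ref{lem:local} plays the role of the local positivity statements in \cite{MR,FLMMR}. Witnesses were built from dilated sums in \cite{Slij,NS}. Signed M\"obius weights on the dilates, and an estimate for their local factors by geometric series, appear in the work of Fan and Lott on squares~\cite[Section~5]{FL}.

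\section*{AI disclosure}
This note, including its proofs, was written by an AI language model.

\section{Sketch of the proof}\label{sec:sketch}

Put $\e(u)=\exp(2\pi iu)$. Sums over $n\le Y$ start at $n=1$, and the denominator of a rational number is taken in lowest terms. For $Y\ge1$, real $\alpha$ and $t$, and rational $x$ with denominator $q$, let
\[
F_Y(\alpha)=\frac1Y\sum_{n\le Y}\cos(2\pi\alpha n^3),\qquad
G(x)=\frac1q\sum_{n\le q}\e(xn^3),\qquad
J(t)=\int_0^1\cos(2\pi tu^3)\,du.
\]
Up to adding a constant and rescaling, the witness is
\begin{equation}\label{eq:T}
T_X(\theta)=\sum_{d\le D}d^{-1/3}\sum_{f\mid d}\mu(d/f)\,F_{X/f}(f^3\theta),\qquad D=X^{1/6}.
\end{equation}
This is a real cosine polynomial whose frequencies are cubes $(fn)^3$ with $1\le fn\le X$.

Write $\theta=x+t/X^3$, where $x$ is a good rational approximation. Then $f^3\theta=f^3x+t/(X/f)^3$, with the same $t$ for every $f$. In Section~\ref{sec:lift} we show that $F_{X/f}(f^3\theta)$ is close to $G(f^3x)J(t)$, and that $J\ge0$. Hence $T_X(\theta)$ is close to $S_D(x)J(t)$, where
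\begin{equation}\label{eq:S}
S_D(x)=\sum_{d\le D}d^{-1/3}C_x(d),\qquad C_x(d)=\sum_{f\mid d}\mu(d/f)\,G(f^3x).
\end{equation}
In Section~\ref{sec:arith} we show that $S_D(x)\ge-\tau(q)^2D^{-1/3}$.

The saving comes from treating each dilate as a Weyl sum of its own length $X/f$, with its own major and minor arcs. Apart from its coefficient and a factor $X^\eps$, the term indexed by $d$ then has error $(d/X)^{1/5}$. The corresponding error in \cite{FLMMR} is $dX^{-1/5}$, which with our coefficients would give only the exponent $1/30$.

\section{The arithmetic factors}\label{sec:arith}

The number $G(x)$ is the mean of $\e(xn^3)$ over any period. Thus $|G(x)|\le1$, and $G(x)=1$ for $x\in\Z$. The substitution $n\mapsto-n$ shows that $G$ is real. The Chinese remainder theorem and the substitution $n\mapsto un$ give
\begin{equation}\label{eq:mult}
G(x+y)=G(x)G(y),\qquad G(u^3x)=G(x),
\end{equation}
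whenever the denominator of $y$ and the integer $u$ are coprime to the denominator of $x$.

\subsection{Positivity at a prime}

We first recall two classical facts, with their proofs.

\begin{lemma}\label{lem:gauss}
Let $p$ be a prime not dividing $a$. Then
\[
|G(a/p^m)|\le2p^{-1/2}\quad(1\le m\le3),\qquad G(a/p^m)=p^{-1}G(a/p^{m-3})\quad(m\ge4).
\]
\end{lemma}

\begin{proof}
For $m=1$, counting cube roots with characters expresses $pG(a/p)$ as a sum of Gauss sums, one for each character of order three modulo $p$. There are at most two, and each has modulus $\sqrt p$. The inequality is trivial for $p\le3$.

In the remaining cases, take $\ell=1$ if $m\in\{2,3\}$ and $p\ge5$, and take $\ell=2$ if $m\ge4$. Since $2\ell\le m$, the shift $n\mapsto n+p^{m-\ell}$ of $\Z/p^m\Z$ preserves each residue class modulo $p^\ell$ and multiplies $\e(an^3/p^m)$ by $\e(3an^2/p^\ell)$. On a class coprime to $p$ this multiplier is a constant other than $1$, so the class contributes zero. Only the multiples of $p$ remain, and $G(a/p^m)=p^{-1}G(p^3a/p^m)$. For $m\le3$ this equals $1/p$.
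\end{proof}

\begin{lemma}\label{lem:local}
If $x$ has denominator $p^m$, with $p$ prime and $m\ge1$, then
\[
\sum_{j\ge0}p^{-j/3}G(p^{3j}x)\ge0.
\]
\end{lemma}

\begin{proof}
Put $\gamma=p^{-1/3}$ and write $m=3k+r$ with $r\in\{1,2,3\}$. For $j>k$ we have $G(p^{3j}x)=1$. For $0\le j\le k$, Lemma~\ref{lem:gauss} gives $|G(p^{3j}x)|\le2\gamma^{3/2+3(k-j)}$. The sum is therefore at least
\[
\frac{\gamma^{k+1}}{1-\gamma}-\frac{2\gamma^{k+3/2}}{1-\gamma^2}
=\frac{\gamma^{k+1}(1-\sqrt\gamma)^2}{1-\gamma^2}\ge0.\qedhere
\]
\end{proof}

\subsection{A lower bound at rational points}

\begin{proposition}\label{prop:arith}
If $x$ has denominator $q$ and $D\ge1$, then $S_D(x)\ge-\tau(q)^2D^{-1/3}$. Also $S_D(0)=1$.
\end{proposition}

\begin{proof}
Let $v_p$ be the $p$-adic valuation. By partial fractions, $x\equiv\sum_px_p\pmod1$, where $x_p$ has denominator $p^{v_p(q)}$ and $x_p=0$ for $p\nmid q$. Set $g_p(j)=G(p^{3j}x_p)$ for $j\ge0$, and $g_p(-1)=0$. By \eqref{eq:mult} we have $G(f^3x)=\prod_pg_p(v_p(f))$, and so
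\[
C_x(d)=\prod_p\Bigl(g_p\bigl(v_p(d)\bigr)-g_p\bigl(v_p(d)-1\bigr)\Bigr).
\]
As $g_p(j)=1$ for $j\ge v_p(q)$, this vanishes unless $d\mid q$. In particular $S_D(0)=C_0(1)=1$. By Lemma~\ref{lem:local},
\[
\sum_{d\mid q}\frac{C_x(d)}{d^{1/3}}
=\prod_{p\mid q}\sum_{j\ge0}\frac{g_p(j)-g_p(j-1)}{p^{j/3}}
=\prod_{p\mid q}\biggl((1-p^{-1/3})\sum_{j\ge0}\frac{g_p(j)}{p^{j/3}}\biggr)\ge0.
\]
We obtain $S_D(x)$ from the left side by deleting the terms with $d>D$. There are at most $\tau(q)$ of these. Each is at most $\tau(q)D^{-1/3}$, because $|C_x(d)|\le\tau(d)$ by \eqref{eq:S}.
\end{proof}

\section{Lifting to the integers}\label{sec:lift}

\subsection{The Archimedean factor}

No smooth weight is needed, because the unweighted integral is already nonnegative.

\begin{lemma}\label{lem:J}
For all real $t$ we have $0\le J(t)\le1$ and $J(t)\ll(1+|t|)^{-1/3}$.
\end{lemma}

\begin{proof}
Clearly $J(t)\le1$. Put $z=(2\pi|t|)^{1/3}$. If $z\le1$, the integrand is positive and we are done. If $z>1$, write $zJ(t)=\int_0^z\cos(v^3)\,dv$. Since $\cos(v^3)\ge1-v^6/2$, the integral over $[0,1]$ lies between $13/14$ and $1$. The rest equals $\frac13\int_1^{z^3}w^{-2/3}\cos w\,dw$, which has modulus at most $2/3$ by the second mean value theorem. Hence $0<zJ(t)<2$.
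\end{proof}

\subsection{One approximation for all arcs}

Dirichlet's theorem provides, for real $\alpha$ and $M\ge1$, a reduced fraction $b/r$ with $1\le r\le M$ and $|r\alpha-b|\le1/M$. Weyl's inequality \cite[Lemma~2.4]{Vaughan} gives, for $Y\ge1$ and any reduced fraction $b/r$ with $|\alpha-b/r|\le r^{-2}$,
\begin{equation}\label{eq:weyl}
|F_Y(\alpha)|\ll_\eps Y^\eps\bigl(r^{-1}+Y^{-1}+rY^{-3}\bigr)^{1/4}.
\end{equation}
The next estimate holds in a range wide enough for one approximation to $\theta$ to serve all the dilates in \eqref{eq:T}. The comparison of two fractions at the end of its proof is a standard device of the circle method.

\begin{proposition}\label{prop:approx}
Let $Y>1$, let $x=a/q$ be reduced, and let $t\in\R$ satisfy $q(1+|t|)\le Y^2$. Then
\[
F_Y(x+t/Y^3)=G(x)J(t)+O_\eps(Y^{-1/5+\eps}).
\]
\end{proposition}

\begin{proof}
Put $\alpha=x+t/Y^3$, $H=q(1+|t|)$, and $Q=Y^{4/5}$.

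Suppose first that $H\le2Q$. By periodicity, $\sum_{n\le u}\e(xn^3)=G(x)u+O(q)$ for $u\ge0$. The function $\e(tu^3/Y^3)$ has total variation $2\pi|t|$ on $[0,Y]$, so partial summation gives
\[
\frac1Y\sum_{n\le Y}\e(\alpha n^3)=G(x)\int_0^1\e(tu^3)\,du+O(H/Y).
\]
Since $G(x)$ is real and $H/Y\le2Y^{-1/5}$, the claim follows on taking real parts.

Now suppose that $H>2Q$. We show that $G(x)J(t)$ and $F_Y(\alpha)$ are both $O_\eps(Y^\eps Q^{-1/4})$. Applying \eqref{eq:weyl} to $G(x)=F_q(a/q)$ and using $q\le Y^2$, we get $G(x)\ll_\eps Y^\eps q^{-1/4}$. By Lemma~\ref{lem:J}, therefore, $G(x)J(t)\ll_\eps Y^\eps H^{-1/4}$, which suffices.

To bound $F_Y(\alpha)$, choose a reduced fraction $b/r$ with $r\le Y^3/Q$ and $|r\alpha-b|\le Q/Y^3$. If $r\le Q$, then
\[
|ar-bq|\le q|r\alpha-b|+r|q\alpha-a|\le QH/Y^3<1,
\]
so $b/r=a/q$. This forces $H=r+Y^3|r\alpha-b|\le2Q$, a contradiction. Thus $Q<r\le Y^3/Q$, and \eqref{eq:weyl} gives the required bound.
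\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $X<64$ take $P_X=1$. Let $X\ge64$, and define $T_X$ and $D=X^{1/6}$ by \eqref{eq:T}. By Dirichlet's theorem with $M=X^{3/2}$, every real $\theta$ can be written as $x+t/X^3$, where $x$ has denominator $q$ and
\[
q(1+|t|)\le2X^{3/2}\le X^{5/3}=(X/D)^2.
\]
For $\theta=0$ we take $x=t=0$. The denominator of $f^3x$ is at most $q$. Hence, for every $f\le D$, Proposition~\ref{prop:approx} applies to $f^3x$ and $t$ with $Y=X/f$. Since $(X/D)^{-1/5}=1/D$, it gives
\[
F_{X/f}(f^3\theta)=G(f^3x)J(t)+O_\eps(X^{\eps/2}/D).
\]
Insert this into \eqref{eq:T}. The divisor bound gives $\sum_{d\le D}d^{-1/3}\tau(d)\ll_\eps X^{\eps/2}D^{2/3}$, so
\[
T_X(\theta)=S_D(x)J(t)+O_\eps(X^\eps D^{-1/3}).
\]
Here $0\le J(t)\le1=J(0)$ and $\tau(q)^2\ll_\eps X^\eps$. By Proposition~\ref{prop:arith} there is thus a positive number $\eta\ll_\eps X^\eps D^{-1/3}=X^{-1/18+\eps}$ such that
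\[
T_X(\theta)\ge-\eta\quad(\theta\in\R),\qquad T_X(0)\ge1-\eta.
\]
The polynomial
\[
P_X(\theta)=\frac{T_X(\theta)+\eta}{T_X(0)+\eta}
\]
has the required form, is nonnegative, and equals $1$ at $\theta=0$. Its denominator is at least $1$ and $T_X$ has no constant term, so $0\le a_0\le\eta$.
\end{proof}

The corollary follows in the usual way.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Take $X=N^{1/3}$. For $b,b'\in A$ and $1\le n\le X$, the integers $b-b'\pm n^3$ are nonzero and have modulus less than $2N$. Expanding the square and using orthogonality modulo $2N$, we find
\[
a_0|A|=\frac1{2N}\sum_{j=0}^{2N-1}P_X\Bigl(\frac j{2N}\Bigr)\biggl|\sum_{b\in A}\e\Bigl(\frac{bj}{2N}\Bigr)\biggr|^2\ge\frac{|A|^2}{2N},
\]
where the inequality keeps only the term $j=0$. Hence $|A|\le2Na_0\ll_\eps N^{53/54+\eps}$.
\end{proof}

\end{document}
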